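\documentclass{amsart}
\usepackage{amsmath,amssymb,esint,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\Dom}{\mathcal{O}}
\newcommand{\Hs}{\mathbb{H}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\tb}{\mathrm{t}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\begin{document}

\title{The primitive equations with a prognostic turbulence closure}
\author{Claude}
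\date{Autonomous unpublished manuscript}
\keywords{primitive equations, global well-posedness, eddy viscosity, turbulent kinetic energy, intrinsic scaling}
\subjclass[2020]{Primary 35Q86; Secondary 35B65, 35K59, 76F60}

\begin{abstract}
We study the three-dimensional primitive equations in which the vertical viscosity and diffusivities are determined by an evolution equation for the turbulent kinetic energy. We prove that every $H^2$ datum has a unique global strong solution. The eddy coefficients may be unbounded, the Prandtl numbers are arbitrary, and both shear production and buoyancy flux are retained. The result covers Kolmogorov's two-equation closure, the Prandtl--Kolmogorov closure with the square root smoothed at zero, and the corresponding $k$--$\varepsilon$ and $k$--$\omega$ closures with limited mixing length. The proof combines joint estimates for products of transported quantities with an intrinsic scaling argument.
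\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

In this paper we prove global well-posedness for the three-dimensional primitive equations coupled to a turbulence closure. The primitive equations are the hydrostatic model of large-scale ocean flow, and in their regularity theory the viscosity is given in advance. Circulation models work differently. Vertical mixing varies by orders of magnitude between the surface layer and the stratified interior, so it is computed from the \emph{turbulent kinetic energy} $k$, which obeys an equation of its own \cite{GGL90,UB03}. For constant coefficients, global regularity was proved by Cao and Titi \cite{CT07}. To our knowledge it has remained open whether regularity survives the feedback through $k$.

On $\Dom=\Tor^2\times(0,1)$, with $u=(v,w)$ and $D_t=\partial_t+u\cdot\nabla$, the basic model is
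\begin{subequations}\label{eq:model}
\begin{align}
D_tv+f_0v^\perp+\nabla_\h P&=\nu_\h\Delta_\h v+\partial_3\big((\nu_0+\nu_\tb)\partial_3v\big),\\
D_t\theta&=\kappa_\h\Delta_\h\theta+\partial_3\big((\kappa_0+c_\theta\nu_\tb)\partial_3\theta\big),\\
D_tk&=\mu_\h\Delta_\h k+\partial_3\big((\mu_0+c_k\nu_\tb)\partial_3k\big)
+\nu_\tb\big(|\partial_3v|^2-c_\theta\partial_3\theta-c_\varepsilon\ell^{-2}k\big),\\
\partial_3P&=\theta,\qquad \dv_\h v+\partial_3w=0.
\end{align}
\end{subequations}
Here $v$ and $w$ are the horizontal and vertical velocities, $\theta$ is the temperature, $P$ is the pressure, $\ell$ is the mixing length and $\nu_\tb=\nu_\tb(k)$ is the eddy viscosity. At the top and the bottom we impose
\begin{equation}\label{eq:bc}
w=0,\qquad \partial_3v=0,\qquad \partial_3\theta=\partial_3k=0 .
\end{equation}
The following is a special case of Theorems \ref{t:global} and \ref{t:cont}.

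\begin{theorem}[Simplified version]\label{t:intro}
Let $f_0\in\R$ and let all other constants in \eqref{eq:model} be positive. Let $\nu_\tb\ge0$ be smooth on $[0,\infty)$, with $\nu_\tb(0)=0$ and $\nu_\tb(k)=\ell\sqrt k$ for $k\ge k_*$, where $k_*>0$ is arbitrary. Suppose that $(v_0,\theta_0,k_0)\in H^2(\Dom)$ satisfies the Neumann conditions in \eqref{eq:bc}, $\dv_\h\int_0^1v_0\dd x_3=0$ and $k_0\ge0$. Then:
\begin{enumerate}
\item Problem \eqref{eq:model}--\eqref{eq:bc} has a unique global strong solution with these data, and
\[
(v,\theta,k)\in C([0,\infty);H^2)\cap L^2_{\rm loc}([0,\infty);H^3),\qquad k\ge0 .
\]
\item On bounded time intervals and bounded sets of data in $H^2$, the solution is bounded in these spaces and is a Lipschitz function of the data in the $L^2$-norm.
\end{enumerate}
\end{theorem}

Nothing is assumed to be small, and the eddy viscosity is neither mollified nor truncated at large values. The general result also allows salinity, a nonlinear equation of state and a second turbulent variable.

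\subsection{Novelties and the main difficulty}\label{ss:difficulty}
The unknown $k$ enters the momentum equation at top order, and the velocity enters the equation for $k$ through the quadratic term $\nu_\tb|\partial_3v|^2$. For constant coefficients, regularity follows from an $L^q$-bound for $v$ and an energy estimate for $\partial_3v$. The first step persists here, but the second does not. The energy balances for $\partial_3v$ and $\partial_3k$ contain terms of the type
\[
\int_\Dom|\partial_3k|^2|\partial_3v|^2\dd x\qquad\text{and}\qquad\int_\Dom|\partial_3v|^4\dd x .
\]
Even if $v$ and $k$ are bounded, interpolation controls them only by a \emph{large} multiple of the dissipation.

Hence we need a modulus of continuity before any derivative is estimated. There are two obstacles. First, the drift $w$ is one derivative worse than $v$. Second, De Giorgi--Nash estimates require an upper bound for the viscosity, hence for $k$, whereas the source of $k$ is a priori only integrable. Improving that source requires continuity of $v$, which is what we wanted to prove. If $v$ and $k$ had the same diffusion coefficients, one could try to work with $k+\frac12|v|^2$. For general Prandtl numbers this shortcut is not available.

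\subsection{Comments on the literature}
Weak solutions of the primitive equations were constructed by Lions, Temam and Wang \cite{LTW92}. Global strong solutions are due to Cao and Titi \cite{CT07} and Kobelkov \cite{Ko07}; see \cite{KZ07,HK16} for other boundary conditions and \cite{CLT16} for partial dissipation. Recent advances include single exponential $H^1$-bounds \cite{Ka26} and thermal diffusion adapted to the topography \cite{WZ26}. Prescribed variable coefficients are admitted in \cite{AHHS}. The closest result with flow-dependent mixing is that of Korn and Titi \cite{KT24}. It concerns the Gent--McWilliams--Redi parametrization of tracer mixing, with coefficients computed from a regularized density. In all these works the viscosity is independent of the solution.

Oceanic models with an equation for $k$ were studied by Lewandowski \cite{Le97}; see also \cite{CL14}. For the Navier--Stokes equations with one- and two-equation closures, global weak solutions were obtained in \cite{BLM11,BM19,MN22}. Regularity for fluids with temperature-dependent viscosity and frictional heating is studied in \cite{BKM11,DL24}, under restrictions on the variation of the viscosity. We know of no earlier large-data regularity or uniqueness theorem for \eqref{eq:model}, even when $\nu_\tb$ is bounded.

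\subsection{Strategy and overview}
Our starting point is an idea of Agresti, Hieber, Hussein and Saal \cite[Section 6]{AHHS}. In their stochastic model the temperature acts on the velocity at top order. They estimate the two unknowns \emph{jointly}, by applying the chain rule to products such as $\theta^2|\widetilde v|^2$, where $\widetilde v$ is the baroclinic mode. The convective terms cancel, and the dissipation controls mixed quantities such as $\theta^2|\nabla\widetilde v|^2$. They also eliminate $w$ by means of vertical primitives, and they close the estimates by adding them with suitable weights.

We apply this idea to the products $\Phi(k)(1+\delta|v|^2+\delta|\theta|^2)$ with convex $\Phi$, and we localize it (Lemma \ref{l:mixed}). Increasing $\Phi$ absorb the shear production and give all $L^q$-bounds for $k$. Decreasing $\Phi$ absorb the buoyancy flux and give local lower bounds for $k$. A vertical primitive of $\widetilde v$ turns the baroclinic advection into a bounded skew-symmetric part of the diffusion matrix.

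The circle described in Subsection \ref{ss:difficulty} is broken at a point where $k$ attains its maximum $K$. On a cylinder where $k\ge K/4$, the equations are uniformly parabolic after the vertical variable is stretched. There $v$ is H\"older continuous, so the production can raise $k$ only by a bounded amount. If $K$ is large, this forces $k\ge K/4$ on a cylinder twice as large. Repeated doubling contradicts the $L^q$-bounds.

Several other tools are borrowed. Writing a solenoidal drift through a skew-symmetric matrix is the device of \cite{Os87,SSSZ12}, and intrinsic cylinders are due to DiBenedetto \cite{Di93}. The bounds for $v$ adapt \cite{CT07,KZ07,LT17}. For bounded coefficients, passing from H\"older continuity of one unknown to control of a quadratic source is familiar from the thermistor problem and from unidirectional flows \cite{YL94,Sh05}. Nonlinear test functions for systems with quadratic growth are treated in \cite{BF02}.

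The sections are arranged as follows.
\begin{itemize}
\item Section \ref{s:physics}: The closures.
\item Section \ref{s:results}: Assumptions and main results.
\item Section \ref{s:proofs}: Proofs of the main results, assuming Proposition \ref{p:apriori}.
\item Section \ref{s:basic}: Basic estimates, including the mixed estimate.
\item Section \ref{s:main}: The upper bound for $k$.
\item Section \ref{s:final}: Proof of Proposition \ref{p:apriori}.
\end{itemize}

\subsection{Notation}
We write $\Tor^2=\R^2/\Z^2$, $x=(x_\h,x_3)$ and $v^\perp=(-v^2,v^1)$. The subscript $\h$ marks horizontal operators and components. We set $\overline f=\int_0^1f\dd x_3$ and $\widetilde f=f-\overline f$, and $\fint$ denotes an average. The norm of $L^q$ in the space variables is $\|\cdot\|_q$. The energy space $\mathcal V=L^\infty_tL^2_x\cap L^2_tH^1_x$ embeds into $L^{10/3}_{t,x}$ in three space dimensions. Constants $c,C>0$ may change from line to line.

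\section{Physical background}\label{s:physics}

\subsection{One-equation closures}\label{ss:one}
Unresolved vertical fluxes are modelled as diffusive fluxes, with coefficients proportional to an eddy viscosity $\nu_\tb$. The energy $k$ of the unresolved motion is changed by shear production, by buoyancy flux and by dissipation:
\[
\mathcal P=\nu_\tb|\partial_3v|^2,\qquad \mathcal B=-c_\theta\nu_\tb\partial_3\theta,\qquad \varepsilon=c_\varepsilon\ell^{-2}k\nu_\tb .
\]
The flux $\mathcal B$ is a sink in stable stratification and a source in unstable stratification. The Prandtl--Kolmogorov law is $\nu_\tb=\ell\sqrt k$, which gives \eqref{eq:model}. Since the square root is not Lipschitz at $0$, we use $\nu_\tb=\ell\varsigma(k)$, where $\varsigma\ge0$ is smooth, $\varsigma(0)=0$ and $\varsigma(k)=\sqrt k$ for $k\geq k_*$.

\subsection{Two-equation closures}\label{ss:two}
These models transport a second quantity $\chi$, whose vertical diffusivity is also an affine function of $\nu_\tb$ with positive coefficients. In Kolmogorov's model \cite{Ko42}, $\chi=\omega>0$ is a frequency with source $-c\omega^2$, and
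\begin{equation}\label{eq:kolm}
\nu_\tb=k/\omega,\qquad \varepsilon=k\omega .
\end{equation}
In the generic length scale family \cite{UB03}, which contains the $k$--$\varepsilon$ and $k$--$\omega$ models, $\ell$ is computed from $(k,\chi)$ and the source of $\chi$ is
\begin{equation}\label{eq:gls}
\frac\chi k\,(c_1\mathcal P+c_3\mathcal B-c_2\varepsilon).
\end{equation}
We take $c_1,c_2,c_3$ constant. We say that the mixing length is \emph{limited} if $\ell(k,\chi)$ is a smooth function with values in a compact subinterval of $(0,\infty)$. A limited mixing length still leaves $\nu_\tb$ unbounded.

\section{Local and global well-posedness}\label{s:results}
We treat the following system, in which $\theta=(\theta^1,\dots,\theta^N)$ is a vector of tracers:
\begin{subequations}\label{eq:sys}
\begin{align}
D_tv+f_0v^\perp+\nabla_\h P&=\nu_\h\Delta_\h v+\partial_3(\nu\,\partial_3v)+F_v,\label{eq:v}\\
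D_t\theta^i&=\kappa_\h\Delta_\h\theta^i+\partial_3(\kappa^i\partial_3\theta^i)+F_\theta^i,\\
D_tk&=\mu_\h\Delta_\h k+\partial_3(\mu\,\partial_3k)+S_k,\\
D_t\chi&=\lambda_\h\Delta_\h\chi+\partial_3(\lambda\,\partial_3\chi)+S_\chi,\\
\partial_3P&=b(x,\theta),\qquad\dv_\h v+\partial_3w=0 .
\end{align}
\end{subequations}
The sources are
\[
S_k=\gamma|\partial_3v|^2-\beta\cdot\partial_3\theta-\varepsilon,\qquad
S_\chi=\gamma_\chi|\partial_3v|^2-\beta_\chi\cdot\partial_3\theta-\varepsilon_\chi .
\]
The \emph{closure functions} $\nu,\kappa^i,\mu,\lambda,\gamma,\beta,\varepsilon,\gamma_\chi,\beta_\chi,\varepsilon_\chi$ depend on $(x,\theta,k,\chi)$. The boundary conditions are \eqref{eq:bc} and $\partial_3\chi=0$.

\subsection{Reformulation}
Integration in $x_3$ gives
\[
w=-\int_0^{x_3}\dv_\h v\dd\zeta,\qquad \dv_\h\overline v=0,\qquad P=p(t,x_\h)+\int_0^{x_3}b\dd\zeta .
\]
The term $\nabla_\h p$ is removed by the orthogonal projection onto $\{\dv_\h\overline v=0\}$, and we normalize $\int_\Dom P=0$. The unknowns are therefore
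\[
Y=(v,\theta,k,\chi),\qquad\text{and we put}\quad U=(v,\theta).
\]
The diffusion term of each scalar component $Y^j$ is $\dv(D_j\nabla Y^j)$, where $D_j=\diag(h_j,h_j,a_j)$. Here $h_j$ is one of $\nu_\h,\kappa_\h,\mu_\h,\lambda_\h$, and $a_j$ is one of $\nu,\kappa^i,\mu,\lambda$. The space of data is
\[
\Hs=\{Y\in H^2(\Dom;\R^{N+4}):\ \partial_3Y=0\text{ on }\partial\Dom,\ \dv_\h\overline v=0,\ k\ge0\}.
\]

\subsection{Main assumptions and definitions}

\begin{assumption}\label{a:main}
The constants $\nu_\h,\kappa_\h,\mu_\h,\lambda_\h$ are positive and $f_0\in\R$. The forces $F_v,F_\theta$ are smooth on $\overline\Dom$, the buoyancy $b$ is smooth on $\overline\Dom\times\R^N$, and the closure functions are smooth on $\overline\Dom\times\R^N\times[0,\infty)\times\R$. There are $\alpha\in[0,1]$ and $J\ge1$ such that, with
\[
m=m(k)=(1+k)^\alpha,
\]
the following hold for every $R$, whenever $|\theta|\le R$.
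\begin{enumerate}
\item \emph{(Comparable coefficients)} $C_R^{-1}m\le\nu,\kappa^i,\mu\le C_Rm$.
\item \emph{(Sources of $k$)} $0\le\gamma\le C_Rm$, $|\beta|\le C_Rm$ and $0\le\varepsilon\le C_R(1+k)^J$. Moreover, $\beta$ and $\varepsilon$ vanish at $k=0$.
\item \emph{(Second variable)} If also $k\le R$, then $C_R^{-1}\le\lambda\le C_R$ and $|\gamma_\chi|+|\beta_\chi|+|\varepsilon_\chi|\le C_R(1+|\chi|)$.
\end{enumerate}
\end{assumption}

\begin{definition}
A \emph{strong solution} on $[0,T]$ is a map $Y\in C([0,T];\Hs)\cap L^2(0,T;H^3)$ with $\partial_tY\in L^2(0,T;H^1)$ that satisfies \eqref{eq:sys} almost everywhere. It is \emph{global} if it is defined for all $t\geq0$ and is a strong solution on every bounded interval.
\end{definition}

Strong solutions are continuous. Agmon's inequality $\|\nabla Y\|_\infty^2\le C\|Y\|_{H^2}\|Y\|_{H^3}$ shows that $\nabla Y\in L^4(0,T;L^\infty)$. This regularity justifies the computations below.

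\subsection{Main results}
Assumption \ref{a:main} is in force from now on.

\begin{theorem}[Local existence and blow-up criterion]\label{t:local}
Each $Y_0\in\Hs$ has a unique strong solution on a maximal interval $[0,T_{\max})$. For each $R_0$ there are $T_0\in(0,1]$ and $C$ such that $\|Y_0\|_{H^2}\le R_0$ implies $T_{\max}>T_0$ and
\[
\|Y\|_{C([0,T_0];H^2)}+\|Y\|_{L^2(0,T_0;H^3)}\le C .
\]
If $T_{\max}<\infty$, then $Y\notin L^\infty(T_0,T_{\max};W^{1,\infty})$.
\end{theorem}

\begin{theorem}[Global existence]\label{t:global}
For every $Y_0\in\Hs$ the solution is global. If $\|Y_0\|_{H^2}\le R_0$, then for all $T<\infty$
\[
\sup_{t\le T}\|Y(t)\|_{H^2}^2+\int_0^T\|Y(t)\|_{H^3}^2\dd t\le C(T,R_0).
\]
\end{theorem}

\begin{theorem}[Continuous dependence]\label{t:cont}
If $Y_0,Y_0'\in\Hs$ have $H^2$-norm at most $R_0$, then the corresponding solutions satisfy
\[
\sup_{t\le T}\|Y-Y'\|_2^2+\int_0^T\|Y-Y'\|_{H^1}^2\dd t\le C(T,R_0)\|Y_0-Y_0'\|_2^2 .
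\]
\end{theorem}

\begin{remark}[The closures of Section \ref{s:physics}]
System \eqref{eq:model} satisfies Assumption \ref{a:main} with $\alpha=\frac12$ and $J=2$, if we take $\lambda=1$, $S_\chi=0$ and $\chi_0=0$. This gives Theorem \ref{t:intro}. The same exponents work for \eqref{eq:gls} with limited mixing length, because $\varsigma(k)/k$ is smooth.

Kolmogorov's closure \eqref{eq:kolm} is covered without smoothing or limiter, provided $\min\omega_0>0$. Fix $T$ and let $I=[(1/\min\omega_0+cT)^{-1},\max\omega_0]$. In the closure functions, replace $\omega$ by a smooth function of $\omega$ that is bounded above and below by positive constants and is the identity on $I$. Then Assumption \ref{a:main} holds with $\alpha=1$. Comparison with $\dot\omega=-c\omega^2$ shows that $\omega\in I$ on $[0,T]$, so the replacement has no effect.

Finally, $\alpha=0$ includes arbitrary smooth positive vertical coefficients that depend on temperature and salinity.
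\end{remark}

\begin{remark}[Limits of the result]
The horizontal viscosity is constant. If it depended on the solution, the surface pressure would contain $\nabla_\h v$, and the proof of Lemma \ref{l:U} would fail. We also do not treat closure functions that depend on gradients, for example through the Richardson number, or inhomogeneous boundary conditions. The horizontal diffusion of $k$ and $\chi$ is used in the proof.
\end{remark}

\section{Proofs of Theorems \ref{t:local}, \ref{t:global} and \ref{t:cont}}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:local}}
Extend the closure functions smoothly to $k<0$, keeping the $a_j$ positive. Apart from $\nabla_\h p$, write the equations as $\partial_tY^j-\dv(D_j\nabla Y^j)=\mathcal R^j$. Put $X_n=\|Y\|_{H^n}^2$ and suppose that $\|Y\|_\infty\le R$. We have $\|\nabla Y\|_4^2\le C_RX_2^{1/2}$, $\|w\|_\infty\le C\|\nabla v\|_\infty$ and $\|w\|_{H^1}\le C\|v\|_{H^2}$. The product rule therefore gives, for multi-indices $|n|\le2$,
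\[
\|\mathcal R\|_{H^1}+\big\|\partial^n(a_j\partial_3Y^j)-a_j\partial^n\partial_3Y^j\big\|_2\le C_R(1+\|\nabla Y\|_\infty)(1+X_2)^{1/2}.
\]

Use the Galerkin method with the modes $e^{2\pi i\xi\cdot x_\h}\cos(\pi lx_3)$, subject to $\dv_\h\overline v=0$. Test with $\sum_{|n|\le2}(-1)^{|n|}\partial^{2n}Y$, which lies in the Galerkin space. No boundary terms occur, since the fluxes $a_j\partial_3Y^j$ and the odd vertical derivatives of the cosines vanish on $\partial\Dom$. We obtain
\begin{equation}\label{eq:H2}
\ddt X_2+c_RX_3\le C_R(1+\|\nabla Y\|_\infty^2)(1+X_2).
\end{equation}
By Agmon's inequality, the right-hand side is at most $\frac12c_RX_3+C_R(1+X_2)^3$. Since $H^2\hookrightarrow L^\infty$, this gives uniform bounds for a time depending only on $R_0$. The equations then bound $\partial_tY$ in $L^2_tH^1_x$, and the Aubin--Lions lemma yields a solution. It belongs to $L^2_tH^3_x\cap H^1_tH^1_x\subset C_tH^2_x$.

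For $k<0$, Assumption \ref{a:main}(2) implies $S_k\ge-C_R|k|(1+\|\nabla Y\|_\infty^2)$. Testing with $\min(k,0)$ and applying Gronwall's lemma shows that $k\ge0$.

Let $Y,Y'$ be two solutions bounded by $R$, let $Z=Y-Y'$, and put $E=1+\|\nabla Y\|_\infty+\|\nabla Y'\|_\infty$. Test the equation for $Z$ with $Z$. The term $u\cdot\nabla Z$ cancels, and $\|u-u'\|_2\le C\|Z\|_{H^1}$. The differences of the coefficients, the sources and the buoyancy, together with $(u-u')\cdot\nabla Y'$, contribute at most $C_R(E\|Z\|_2\|\nabla Z\|_2+E^2\|Z\|_2^2)$. Hence
\begin{equation}\label{eq:diff}
\ddt\|Z\|_2^2+c_R\|\nabla Z\|_2^2\le C_RE^2\|Z\|_2^2 ,
\end{equation}
which proves uniqueness.

By density of the cosine modes, \eqref{eq:H2} holds for every strong solution. If $T_{\max}<\infty$ and $Y\in L^\infty(T_0,T_{\max};W^{1,\infty})$, then $X_2$ stays bounded and the solution can be continued. This contradiction proves the criterion. \qed

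\subsection{Proofs of Theorems \ref{t:global} and \ref{t:cont}}
Both theorems rest on the following estimate.

\begin{proposition}[A priori estimate]\label{p:apriori}
Let $\|Y_0\|_{H^2}\le R_0$ and $T\ge1$. If $T_0\le T'\le T$ and $T'<T_{\max}$, then
\[
\|Y\|_{L^\infty(T_0,T';W^{1,\infty})}\le C(T,R_0).
\]
\end{proposition}

The proposition and the blow-up criterion give $T_{\max}=\infty$. The bound in Theorem \ref{t:global} follows from Theorem \ref{t:local} on $[0,T_0]$ and from \eqref{eq:H2} on $[T_0,T]$. That bound controls $\int_0^TE^2\dd t$, so \eqref{eq:diff} gives Theorem \ref{t:cont}. \qed

\smallskip
The rest of the paper proves Proposition \ref{p:apriori}. All estimates are on $[0,T']$. Constants may depend on $T$, $R_0$ and the functions in Assumption \ref{a:main}, but never on $T'$.

\section{Basic estimates}\label{s:basic}

\subsection{Velocity, tracers and pressure}
Define
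\[
\Pi(t,x_\h)=1+\sup_{x_3\in(0,1)}|P(t,x_\h,x_3)| .
\]
The next lemma uses only lower bounds for the vertical coefficients.

\begin{lemma}\label{l:U}
We have $\sup_t\|U\|_\infty\le C$, and $\sup_t\|\Pi\|_{s}\le C_s$ for every $s<\infty$.
\end{lemma}

\begin{proof}
The maximum principle gives $\|\theta^i(t)\|_\infty\le\|\theta_0^i\|_\infty+t\|F_\theta\|_\infty$. This fixes $R$ in Assumption \ref{a:main}(1)--(2) and implies $|P-\overline P|\le C$. Put $G=F_v-f_0v^\perp$. Average \eqref{eq:v} in $x_3$ and take the horizontal divergence. The eddy viscosity drops out by the boundary condition, and
\begin{equation}\label{eq:pressure}
\Delta_\h\overline P=-\dv_\h\dv_\h\overline{v\otimes v}+\dv_\h\overline G .
\end{equation}
With $V=(\overline{|v|^2})^{1/2}$, the Calder\'on--Zygmund estimate on $\Tor^2$ gives
\begin{equation}\label{eq:CZ}
\|\Pi\|_s\le C_s(1+\|V^2\|_s),\qquad 1<s<\infty .
\end{equation}

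\emph{Step 1: $L^q$-bounds.} Since $\int_\Dom\overline P\dv_\h v=0$, testing \eqref{eq:v} with $v$ bounds $v$ in $\mathcal V$. Ladyzhenskaya's inequality on $\Tor^2$ then gives $\int_0^{T'}\|V\|_4^4\dd t\le C$.

Let $q>2$ and $g=(\overline{|v|^q})^{1/2}$. Then $\|g\|_2^2=\|v\|_q^q$ and $\|\nabla_\h g\|_2^2\le C_q\int_\Dom|v|^{q-2}|\nabla v|^2$. Test \eqref{eq:v} with $|v|^{q-2}v$, integrate the pressure term by parts, and use the inequalities of Young and Jensen:
\[
\ddt\|g\|_2^2+c_q\|\nabla_\h g\|_2^2\le C_q\int_{\Tor^2}\Pi^2g^{2-4/q}\dd x_\h+C_q(1+\|g\|_2^2).
\]
Choose $s$ with $\frac1s=\frac14+\frac1{2q}$. As $V\le g^{2/q}$, we have $\|V^2\|_s\le\|V\|_4\|g\|_4^{2/q}$. By H\"older's inequality and \eqref{eq:CZ},
\[
\int_{\Tor^2}\Pi^2g^{2-4/q}\dd x_\h\le\|\Pi\|_s^2\|g\|_4^{2-4/q}\le C_q(1+\|V\|_4^2)(1+\|g\|_4^2).
\]
Since $\|g\|_4^2\le C\|g\|_2\|g\|_{H^1}$, it follows that
\[
\ddt\|g\|_2^2\le C_q(1+\|V\|_4^4)(1+\|g\|_2^2).
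\]
Thus $\sup_t\|v\|_q\le C_q$ for all $q<\infty$. The bound for $\Pi$ follows from \eqref{eq:CZ}.

\emph{Step 2: The $L^\infty$-bound.} Let $l\ge\|v_0\|_\infty$, $\varphi=(\pm v^j-l)_+$ and $E_l=\{\varphi>0\}\subset(0,T')\times\Dom$. Testing with $\varphi$ cancels the convective term. Since $P$ and $G$ are bounded in $L^8_{t,x}$,
\[
\|\varphi\|_{\mathcal V}^2\le C\iint_{E_l}(P^2+|G|^2)\le C|E_l|^{3/4}.
\]
The embedding into $L^{10/3}$ gives $|E_{l'}|\le C(l'-l)^{-10/3}|E_l|^{5/4}$ for $l'>l$. By Stampacchia's iteration lemma, $|E_l|=0$ for some $l\le C$.
\end{proof}

\subsection{Eliminating the vertical velocity}
Extend $w$ by odd reflection across the planes $x_3\in\Z$. Extend $Y$, $P$, the $a_j$, the forces and the sources, viewed as functions of $(t,x)$, by even reflection. The fluxes $a_j\partial_3Y^j$ vanish on these planes, so the evolution equations hold on $\R^3$. Set
\[
\psi=\int_0^{x_3}\widetilde v\dd\zeta,\qquad \Psi\xi=(-\xi_3\psi,\ \psi\cdot\xi_\h)\quad\text{for }\xi\in\R^3 .
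\]
The field $\psi$ vanishes for $x_3\in\Z$, so it is bounded by Lemma \ref{l:U}. The matrix $\Psi$ is skew-symmetric. From $\partial_3\psi=\widetilde v$ and $\dv_\h\psi=-w$ we get
\begin{equation}\label{eq:skew}
u\cdot\nabla f=\overline v\cdot\nabla_\h f+\dv(\Psi\nabla f).
\end{equation}
Let $A_j=D_j-\Psi$ and $\mathcal L_j=\partial_t+\overline v\cdot\nabla_\h-\dv(A_j\nabla\,\cdot\,)$. We label these objects by $k$ or $\chi$ for the last two components. The equations become
\begin{equation}\label{eq:div}
\mathcal L_jU^j=\dv g^j+g_0^j,\qquad \mathcal L_kk=S_k,\qquad\mathcal L_\chi\chi=S_\chi .
\end{equation}
Here $g^j=-Pe_j$ for the two velocity components, $g^j=0$ for the tracers, and $|g_0^j|\le C$.

Write $|\xi|_m^2=|\xi_\h|^2+m\,\xi_3^2$. Since $m\ge1$, the matrices belonging to $U$ and $k$ satisfy
\begin{equation}\label{eq:ell}
\xi\cdot A_j\xi\ge c|\xi|_m^2,\qquad|\eta\cdot A_j\xi|\le C|\eta|_m|\xi|_m .
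\end{equation}
The same bounds hold for $D_j$. We also record that
\begin{equation}\label{eq:S}
-C\big(m|\partial_3\theta|+(1+k)^J\big)\le S_k\le C\big(|\nabla U|_m^2+m\big).
\end{equation}

\subsection{The mixed estimate}
The next lemma is our local counterpart of the joint estimates in \cite[Section 6]{AHHS}. In it, either $\zeta\equiv1$ and the integrals are over $\Dom$, or $\zeta\ge0$ is smooth with compact support in space and the integrals are over $\R^3$.

\begin{lemma}[Mixed estimate]\label{l:mixed}
There are $\delta,c_1,C>0$ such that $W=1+\delta|U|^2\le2$ and the following holds. Let $\Phi\ge0$ be convex, $C^1$ and piecewise $C^2$, with $(\Phi')^2\le2\Phi\Phi''$. Then, with $\Phi=\Phi(k)$,
\begin{multline*}
\ddt\int\zeta^2\Phi W+c_1\int\zeta^2\big(\Phi''|\nabla k|_m^2+\Phi|\nabla U|_m^2\big)\\
\le\int\zeta^2W\Phi'S_k+C\int\Phi\big(\zeta^2\Pi^2+\zeta|\partial_t\zeta|+|\nabla\zeta|_m^2\big).
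\end{multline*}
\end{lemma}

\begin{proof}
Take $\delta\le1$ so small that $W\le2$. The constants in the next three estimates do not depend on $\delta$. Multiply
\[
D_t(\Phi W)=W\Phi'D_tk+2\delta\Phi\,U\cdot D_tU
\]
by $\zeta^2$ and integrate. Since $\dv u=0$, the left-hand side gives
\[
\ddt\int\zeta^2\Phi W-\int\Phi W(\partial_t+u\cdot\nabla)\zeta^2 .
\]
Put
\[
I_1=\zeta\sqrt{\Phi''}\,|\nabla k|_m,\qquad I_2=\zeta\sqrt\Phi\,|\nabla U|_m,\qquad I_3=\sqrt\Phi\,(\zeta\Pi+|\nabla\zeta|_m).
\]
The hypothesis on $\Phi$ gives $\zeta|\Phi'||\nabla k|_m\le\sqrt{2\Phi}\,I_1$.

The diffusion terms contribute
\begin{multline*}
-\int\nabla(\zeta^2W\Phi')\cdot D_k\nabla k-2\delta\sum_j\int\nabla(\zeta^2\Phi U^j)\cdot D_j\nabla U^j\\
\le\int\Big[-c(I_1^2+\delta I_2^2)+C\delta I_1I_2+C(I_1+\delta I_2)I_3\Big].
\end{multline*}
The pressure and the forces contribute
\[
2\delta\int P\dv_\h(\zeta^2\Phi v)+2\delta\int\zeta^2\Phi\,U\cdot g_0\le C\int(I_1+\delta I_2+I_3)I_3 .
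\]
The convective term vanishes if $\zeta\equiv1$. Otherwise, by \eqref{eq:skew},
\[
\int\Phi W\,u\cdot\nabla\zeta^2=\int\Phi W\,\overline v\cdot\nabla_\h\zeta^2-\int\nabla(\Phi W)\cdot\Psi\nabla\zeta^2\le C\int(I_1+\delta I_2+I_3)I_3 .
\]
Now $C\delta I_1I_2\le\frac c2I_1^2+C'\delta^2I_2^2$. Fix $\delta\le c/(2C')$ and apply Young's inequality to the terms containing $I_3$.
\end{proof}

\begin{lemma}\label{l:Lq}
For every $q\in[2,\infty)$ we have $\sup_t\|k\|_q\le C_q$.
\end{lemma}

\begin{proof}
Use Lemma \ref{l:mixed} with $\zeta\equiv1$ and $\Phi=(L+k)^q$, where $L\ge1$. By \eqref{eq:S} and $m\le L+k$,
\[
W\Phi'S_k\le CqL^{-1}\Phi|\nabla U|_m^2+Cq\,\Phi .
\]
For large $L$ the first term is absorbed by the mixed dissipation. Moreover, $|\nabla\sqrt\Phi|^2\le\Phi''|\nabla k|^2$. Lemma \ref{l:U} and interpolation give, for any $\eta>0$,
\[
\int_\Dom\Pi^2\Phi\le\|\Pi\|_4^2\|\sqrt\Phi\|_4^2\le\eta\|\nabla\sqrt\Phi\|_2^2+C_\eta\int_\Dom\Phi .
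\]
Hence $\ddt\int_\Dom\Phi W\le C_q\int_\Dom\Phi W$, and Gronwall's lemma concludes the proof.
\end{proof}

\section{The main intermediate estimate}\label{s:main}

\begin{lemma}[Upper bound for the turbulent kinetic energy]\label{l:main}
We have $k\le C$ on $[0,T']\times\overline\Dom$.
\end{lemma}

The proof is completed in Subsection \ref{ss:end}. For $z_0=(t_0,x_0)$ and $\Lambda\ge1$ we use the cylinders
\[
Q_r^\Lambda(z_0)=(t_0-r^2,t_0)\times\big\{|x_\h-x_{0,\h}|_\infty<r,\ |x_3-x_{0,3}|<r\sqrt\Lambda\big\}.
\]
We call such a cylinder \emph{admissible} if $r\le1$ and $r^2\le t_0\le T'$. The standard cylinders are $\mathbf Q_r(z_0)=Q^1_r(z_0)$ and $\mathbf Q_r=\mathbf Q_r(0)$.

\subsection{Results from linear theory}\label{ss:linear}
Let $\mathcal L=\partial_t+B\cdot\nabla-\dv(A\nabla\,\cdot\,)$ on $\R^{1+3}$ have measurable coefficients with
\begin{equation}\label{eq:unif}
\xi\cdot A\xi\ge c_0|\xi|^2,\qquad|A|+|B|\le c_0^{-1}.
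\end{equation}
Symmetry of $A$ is not required. We use the following classical facts about weak solutions. The constants depend only on $c_0$ and on the parameters indicated.

\begin{enumerate}
\item[(P1)] \emph{H\"older estimate} \cite{AS67}. There is $\sigma\in(0,1)$ such that, if $\mathcal Lf=\dv g+g_0$ in $\mathbf Q_1$, then for $\rho\le1$
\[
\osc_{\mathbf Q_\rho}f\le C\rho^\sigma\big(\|f\|_{L^\infty(\mathbf Q_1)}+\|g\|_{L^8(\mathbf Q_1)}+\|g_0\|_{L^\infty(\mathbf Q_1)}\big).
\]
\item[(P2)] \emph{Weak Harnack inequality} \cite{Tr68}. If $f\ge0$ and $\mathcal Lf\ge0$ in $\mathbf Q_8$, then for $\eta\in(0,1)$
\[
\iint_{\mathbf Q_4\cap\{t<-\eta\}}f\le C_\eta\operatorname*{ess\,inf}_{\mathbf Q_{1/2}\cap\{t>-\eta/2\}}f .
\]
\item[(P3)] \emph{Gaussian bound} \cite{Ar68}. The fundamental solution $\Gamma$ satisfies $\int\Gamma(t,x;s,y)\dd y=1$ and
\[
0\le\Gamma(t,x;s,y)\le C(t-s)^{-3/2}e^{-|x-y|^2/(C(t-s))},\qquad0<t-s\le64 .
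\]
For bounded data and a source in $L^2_tL^\infty_x$, Duhamel's formula gives the unique bounded solution of the Cauchy problem.
\item[(P4)] \emph{Schauder estimate} \cite[Chapter IV]{Li96}. Suppose that $\mathcal Lf=\dv g+g_0$ in $\mathbf Q_1$, that $f$ and $g_0$ are bounded, and that $A$, $B$ and $g$ are H\"older continuous in $(t,x)$. Then $\nabla f$ is bounded in $\mathbf Q_{1/2}$, in terms of the corresponding norms and the H\"older exponent.
\end{enumerate}

By \emph{rescaling} $Q_r^\Lambda(z_0)$ we mean the change of variables
\[
t=t_0+r^2s,\qquad x_\h=x_{0,\h}+ry_\h,\qquad x_3=x_{0,3}+r\sqrt\Lambda\,y_3 ,
\]
which maps it onto $\mathbf Q_1$. The matrix $A_j$ becomes $EA_jE$ with $E=\diag(1,1,\Lambda^{-1/2})$. The drift becomes $r(\overline v,0)$, the pressure becomes $rP$, and the sources are multiplied by $r^2$. By \eqref{eq:ell}, the rescaled operators for $U$ and $k$ satisfy \eqref{eq:unif} wherever $\Lambda/L\le m\le\Lambda$. The constant $c_0$ depends on $L$ but \emph{not} on $\Lambda$ or $r\le1$.

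Since $\Pi$ is independent of $x_3$, Lemma \ref{l:U} gives, on every admissible cylinder,
\begin{equation}\label{eq:Pi}
\fint_{Q_r^\Lambda}\Pi^8\le Cr^{-2}.
\end{equation}

\subsection{Estimate for the production}

\begin{lemma}\label{l:prod}
Let $Q_r=Q_r^\Lambda(z_0)$.
\begin{enumerate}
\item If $Q_{2r}$ is admissible and $m\le\Lambda$ on it, then
\[
r^2\fint_{Q_r}|\nabla U|_m^2\le C\Big(\osc_{Q_{2r}}U\Big)^2+Cr^{3/2}\le C .
\]
\item If $Q_r$ is admissible and $\Lambda/L\le m\le\Lambda$ on it, then there are $C_L$ and $\sigma=\sigma_L\in(0,1)$ such that, for $\rho\le r/2$,
\[
\osc_{Q_{2\rho}}U+\rho^2\fint_{Q_\rho}|\nabla U|_m^2\le C_L(\rho/r)^\sigma .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\zeta$ equal $1$ on $Q_r$ and vanish near the parabolic boundary of $Q_{2r}$, with
\[
|\partial_t\zeta|+|\nabla_\h\zeta|^2+\Lambda|\partial_3\zeta|^2\le Cr^{-2}.
\]
Test the equations for $U$ in \eqref{eq:div} with $\zeta^2(U-U(z_0))$. By \eqref{eq:ell} and the boundedness of $U$,
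\[
\iint\zeta^2|\nabla U|_m^2\le C\iint_{Q_{2r}}\big(r^{-2}|U-U(z_0)|^2+\Pi^2\big).
\]
By \eqref{eq:Pi}, the average of $\Pi^2$ is at most $Cr^{-1/2}$. This proves (1).

(2) Rescale $Q_r$. By \eqref{eq:Pi}, the rescaled pressure has norm at most $Cr^{3/4}$ in $L^8(\mathbf Q_1)$. Applying (P1) to each component of $U$ bounds the oscillation. Part (1) on $Q_{2\rho}$ then bounds the gradient.
\end{proof}

\subsection{A lower bound for $k$}
The next lemma does not assume that the ellipticity ratio is bounded.

\begin{lemma}\label{l:lower}
There is $\eta_0\in(0,1)$ with the following property. Let $K\ge1$, $\Lambda=m(K)$ and $Q_r=Q_r^\Lambda(z_0)$. Suppose that $Q_{2r}$ is admissible, that $r\le K^{-J}$, and that
\[
|\{k<K/2\}\cap Q_{2r}|\le\eta_0|Q_{2r}| .
\]
Then $k\ge K/4$ on $Q_r$.
\end{lemma}

\begin{proof}
For $i\ge0$ put
\[
l_i=\tfrac K4(1+2^{-i}),\qquad r_i=r(1+2^{-i}),\qquad E_i=\{k<l_i\}\cap Q_{r_i},\qquad y_i=\frac{|E_i|}{|Q_{2r}|}.
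\]
Let $\zeta_i\le1$ equal $1$ on $Q_{r_{i+1}}$ and vanish near the parabolic boundary of $Q_{r_i}$, with
\[
|\partial_t\zeta_i|+|\nabla_\h\zeta_i|^2+\Lambda|\partial_3\zeta_i|^2\le C4^ir^{-2}.
\]
Apply Lemma \ref{l:mixed} with $\zeta=\zeta_i$ and $\Phi=(l_i-k)_+^2$. On $E_i$ we have $m\le\Lambda\le2K$ and $\Phi\le K^2$. By the lower bound in \eqref{eq:S},
\[
W\Phi'S_k\le C(l_i-k)_+\big(m|\partial_3\theta|+K^J\big)\le c_1\Phi|\nabla U|_m^2+CK^{J+1}\one_{\{k<l_i\}} .
\]
The first term is absorbed by the mixed dissipation, and $K^{J+1}\le K^2r^{-2}$. H\"older's inequality and \eqref{eq:Pi} give $\iint_{E_i}\Pi^2\le Cr^{-2}|Q_{2r}|y_i^{3/4}$. As $y_i\le y_i^{3/4}$, we obtain
\begin{equation}\label{eq:DG}
\sup_t\int\zeta_i^2(l_i-k)_+^2+\iint_{E_i}\zeta_i^2|\nabla k|_m^2\le C4^iK^2r^{-2}|Q_{2r}|\,y_i^{3/4}.
\end{equation}

Let $\varphi_i=K^{-1}(l_i-\max(k,K/4))_+$. Its gradient vanishes almost everywhere outside $\{K/4<k<l_i\}$, and on this set $m\ge\Lambda/4$. After rescaling $Q_r$, inequality \eqref{eq:DG} therefore gives
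\[
\|\zeta_i\varphi_i\|_{\mathcal V}^2\le C4^iy_i^{3/4}.
\]
On $E_{i+1}$ we have $\zeta_i\varphi_i\ge2^{-i-3}$. The embedding $\mathcal V\subset L^{10/3}$ yields $y_{i+1}^{3/5}\le C16^iy_i^{3/4}$, so that
\[
y_{i+1}\le C^{i+1}y_i^{5/4}.
\]
Thus $y_i\to0$ if $y_0\le\eta_0$ and $\eta_0$ is small enough. The claim follows, since $k$ is continuous.
\end{proof}

\subsection{Doubling at a maximum point}
Let $K$ be the maximum of $k$ on $[0,T']\times\overline\Dom$, attained at $z_0=(t_0,x_0)$. By Theorem \ref{t:local}, in proving Lemma \ref{l:main} we may assume that $K\ge1$ and $t_0\ge T_0$. Put
\[
\Lambda=m(K),\qquad Q_r=Q_r^\Lambda(z_0),\qquad r_K=\min\{K^{-J},\sqrt{T_0}\}.
\]
Then $m\le\Lambda$ everywhere, and $Q_r$ is admissible for $r\le r_K$.

\begin{lemma}[Doubling]\label{l:double}
There is a constant $K_0$ such that the following holds if $K\ge K_0$. If $r\le r_K/16$ and $k\ge K/4$ on $Q_r$, then $k\ge K/4$ on $Q_{2r}$.
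\end{lemma}

\begin{proof}
Rescale $Q_r$, so that $Q_{\rho r}$ becomes $\mathbf Q_\rho$.

\emph{Step 1: A uniformly parabolic inequality.} Let $\widehat k=\max(k,K/2)$. By convexity of the truncation,
\[
\mathcal L_k\widehat k\le S_k\one_{\{k>K/2\}}
\]
in the weak sense. Since $\nabla\widehat k=0$ almost everywhere on $\{k\le K/2\}$, we may replace the rescaled matrix by the identity on that set. On its complement, $\Lambda/2\le m\le\Lambda$. Outside $\mathbf Q_8$ we take the identity matrix and zero drift. The resulting operator $\mathcal L$ satisfies \eqref{eq:unif}, with $c_0$ independent of $K$ and $r$.

The function $\varphi=K-\widehat k$ is continuous and nonnegative, and $\varphi(0)=0$. By \eqref{eq:S},
\[
\mathcal L\varphi\ge-f\quad\text{in }\mathbf Q_8,\qquad f=Cr^2\big(|\nabla U|_m^2+\Lambda\big)\one_{\mathbf Q_8} .
\]
In the definition of $f$, the gradient is taken in the original variables.

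\emph{Step 2: The potential of $f$ is bounded near the origin.} We have $r^2\Lambda\le2$. Lemma \ref{l:prod}(1) on $Q_{16r}$ gives $\iint f\le C$. On $Q_r$ the hypothesis implies $m\ge\Lambda/4$, and every $z\in Q_{r/2}$ satisfies $Q_{r/2}^\Lambda(z)\subset Q_r$. Hence Lemma \ref{l:prod}(2), with $L=4$, gives in the rescaled variables
\[
\iint_{\mathbf Q_\rho(z)}f\le C\rho^{3+\sigma}\qquad\text{for }z\in\mathbf Q_{1/2},\ \rho\le\tfrac14 .
\]
Let $\phi(z)=\iint\Gamma(z;z')f(z')\dd z'$, where $\Gamma$ is the fundamental solution of $\mathcal L$. Then $\phi\ge0$ and $\mathcal L\phi=f$. By (P3), $\Gamma(z;z')\le C\rho^{-3}$ for $z'\notin\mathbf Q_\rho(z)$. Summing over dyadic shells, we find
\begin{equation}\label{eq:pot}
\phi(z)\le C\iint f+C\sum_{i\ge2}2^{3i}\iint_{\mathbf Q_{2^{-i}}(z)}f\le C\qquad\text{for }z\in\mathbf Q_{1/2}.
\end{equation}

\emph{Step 3: The set $\{k<K/2\}$ is small.} The function $\varphi+\phi$ is a nonnegative supersolution in $\mathbf Q_8$. By \eqref{eq:pot} and the continuity of $\varphi$ at the origin, the infimum in (P2) is at most $C$. Thus
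\[
\iint_{\mathbf Q_4\cap\{s<-\eta\}}\varphi\le C_\eta .
\]
Since $\varphi=K/2$ on $\{k<K/2\}$, it follows that
\[
\frac{|\{k<K/2\}\cap Q_{4r}|}{|Q_{4r}|}\le\frac\eta{16}+\frac{C_\eta}K .
\]
Take $\eta=\eta_0$, and then $K_0$ so large that the right-hand side is at most $\eta_0$. Lemma \ref{l:lower}, with $2r$ in place of $r$, gives the claim.
\end{proof}

\subsection{Proof of Lemma \ref{l:main}}\label{ss:end}
Suppose that $K\ge K_0$. By continuity, $k\ge K/4$ on $Q_{2^{-i}r_K}$ for some large $i$. We need no control of $i$, because the constants in Lemma \ref{l:double} do not depend on the radius. Repeated use of that lemma gives $k\ge K/4$ on $Q_{r_K/8}$.

Each time slice of this cylinder contains a cube of side $r_K/4$. By Lemma \ref{l:Lq} with $q=3J+1$,
\[
K^{3J+1}r_K^3\le C\sup_t\|k\|_q^q\le C .
\]
Since $r_K\ge\sqrt{T_0}\,K^{-J}$, we conclude that $K\le C$. \qed

\section{Proof of Proposition \ref{p:apriori}}\label{s:final}
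By Lemma \ref{l:main}, $1\le m\le C$. By Assumption \ref{a:main}(3), all the operators in \eqref{eq:div}, including $\mathcal L_\chi$, now satisfy \eqref{eq:unif} on $(0,T')\times\R^3$. Moreover, with $f=1+|\nabla U|^2$,
\begin{equation}\label{eq:sources}
|S_k|\le Cf,\qquad|S_\chi|\le C(1+|\chi|)f .
\end{equation}

\emph{Step 1: Continuity of $U$ and smallness of the production.} Apply Lemma \ref{l:prod}(2) with $\Lambda=L=\max m$. It shows that $U$ is uniformly H\"older continuous for $t\in[T_0/8,T']$. It also provides $\sigma>0$ and $\rho_0>0$, with $\rho_0^2\le T_0/8$, such that for these $t$, all $x$ and all $\rho\le\rho_0$,
\[
\iint_{\mathbf Q_\rho(t,x)}f\le C\rho^{3+\sigma}.
\]
Let $\Gamma$ be the fundamental solution of $\mathcal L_k$ or $\mathcal L_\chi$. Cover the slab $\rho^2/4<t-s<\rho^2$ by the cylinders $\mathbf Q_\rho(t,x+\rho n)$, $n\in\Z^3$. On the part of the $n$th cylinder that lies in the slab, (P3) gives $\Gamma\le C\rho^{-3}e^{-|n|^2/C}$. Summing over $n$ and over dyadic slabs, we obtain
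\begin{equation}\label{eq:kato}
\int_{t-\rho^2}^t\int_{\R^3}\Gamma(t,x;s,y)f(s,y)\dd y\dd s\le C\rho^\sigma .
\end{equation}

\emph{Step 2: $\chi$ is bounded.} On $[0,T_0]$ this follows from Theorem \ref{t:local}. For $t_1\ge T_0$, let $M$ be the maximum of $|\chi|$ over the times in $[t_1,t_1+\rho^2]\cap[0,T']$. Duhamel's formula, \eqref{eq:sources} and \eqref{eq:kato} give
\[
M\le\|\chi(t_1)\|_\infty+C\rho^\sigma(1+M).
\]
Fix $\rho\le\rho_0$ with $C\rho^\sigma\le\frac12$. Then $M\le2\|\chi(t_1)\|_\infty+1$, and at most $T\rho^{-2}+1$ such steps give $|\chi|\le C$.

\emph{Step 3: Continuity of $k$ and $\chi$.} Let $z=(t,x)$ with $t\in[T_0/4,T']$, and let $\rho\le\rho_0$. On $[t-\rho^2,t]$ write $k=k_1+k_2$, where $\mathcal L_kk_1=0$ and $k_1=k$ at time $t-\rho^2$. Then $|k_1|\le C$, and $|k_2|\le C\rho^\sigma$ by \eqref{eq:kato}. Apply (P1) to $k_1$ on $\mathbf Q_\rho(z)$. After decreasing $\sigma$ if necessary, we get
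\[
\osc_{\mathbf Q_{\rho^2}(z)}k\le C\rho^\sigma .
\]
By Step 2, the same argument applies to $\chi$. Hence $Y$ is uniformly H\"older continuous for $t\in[T_0/4,T']$.

\emph{Step 4: Gradient bounds.} For these times, $\overline v$, $\psi$ and the $a_j$ are uniformly H\"older continuous, and so is $P-\overline P$. By interpolation, $t\mapsto v(t)$ is H\"older continuous with values in $C^{\sigma'}(\overline\Dom)$ for some $\sigma'\in(0,1)$. The solution operator of \eqref{eq:pressure} is bounded on $C^{\sigma'}(\Tor^2)$. Thus $\overline P$ is uniformly H\"older continuous in $(t,x_\h)$ as well.

We can now apply (P4) to the equations for $U$ in \eqref{eq:div}, on cylinders of a fixed small radius. This gives $|\nabla U|\le C$ for $t\in[T_0/2,T']$. By \eqref{eq:sources}, $S_k$ and $S_\chi$ are then bounded. A second application of (P4) gives $|\nabla k|+|\nabla\chi|\le C$ for $t\in[T_0,T']$. This proves Proposition \ref{p:apriori}. \qed

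\end{document}
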